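\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{abstract}
Chari, Fourier and Sagaki conjectured that a tensor product $V(\lambda)\otimes V(\mu)$ grows when $\lambda$ and $\mu$ move closer together with their sum fixed. We prove an asymptotic form of this conjecture for every simple Lie algebra. The predicted inclusion exists after tensoring both sides with a large power of $V(\rho)$, and, if $\lambda+\mu$ is regular, it exists between all large tensor powers of the two sides. The main ingredient is a strict inequality between characters, obtained by coupling Brownian paths in a Weyl chamber.
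\end{abstract}

\title{On the Chari--Fourier--Sagaki Conjecture for Large Tensor Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

\subsection{The Chari--Fourier--Sagaki conjecture}
Let $\fg$ be a complex simple Lie algebra with root system $\Phi$ and positive roots $\Phi^+$. For a dominant integral weight $\lambda$, let $V(\lambda)$ be the irreducible module of highest weight $\lambda$, and let $\chi_\lambda$ be its character. For two pairs of dominant integral weights, write $(\lambda,\mu)\preceq(\lambda',\mu')$ if
\begin{equation}\label{eq:order}
\lambda+\mu=\lambda'+\mu',\qquad
\min\{\la\alpha,\lambda\ra,\la\alpha,\mu\ra\}\leq\min\{\la\alpha,\lambda'\ra,\la\alpha,\mu'\ra\}\quad\text{for all }\alpha\in\Phi^+.
\end{equation}
Chari, Fourier and Sagaki \cite{CFS} conjectured that \eqref{eq:order} implies the existence of an inclusion of $\fg$-modules
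\begin{equation}\label{eq:conj}
V(\lambda)\otimes V(\mu)\hookrightarrow V(\lambda')\otimes V(\mu').
\end{equation}
They proved the corresponding inequality of dimensions in all types. They also proved \eqref{eq:conj} in type $A_2$, and when $\lambda+\mu$ is a multiple of a minuscule weight. The case $\lambda'=\mu'$ is the log-concavity property studied by Okounkov \cite{Ok}.

In type $A$ the conjecture is due to Lam, Postnikov and Pylyavskyy. After partial results in \cite{LPP,DP}, it was proved by Speyer \cite{Sp}; see \cite{CCPS} for extensions. Types $A$ and $C$ are treated in the recent preprint \cite{DF}. For $F_4$, $E_6$, $E_7$ and $E_8$, we know of no result beyond the inequality of dimensions that applies to all pairs satisfying \eqref{eq:order}.

\subsection{Main results}
We say that a finite dimensional $\fg$-module $U$ has a \emph{regular top weight} if it has a regular dominant weight $\tau$ such that all weights of $U$ are $\leq\tau$ in the dominance order. An example is $U=V(\rho)$.

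\begin{thm}\label{t:main}
Let $\fg$ be any simple Lie algebra, let $(\lambda,\mu)\preceq(\lambda',\mu')$, and let $U$ be a module with a regular top weight. For all sufficiently large $n$ there is an inclusion of $\fg$-modules
$$
V(\lambda)\otimes V(\mu)\otimes U^{\otimes n}\hookrightarrow V(\lambda')\otimes V(\mu')\otimes U^{\otimes n}.
$$
\end{thm}

If $\lambda+\mu$ is regular, no auxiliary module is needed:

\begin{cor}\label{c:powers}
Let $(\lambda,\mu)\preceq(\lambda',\mu')$ with $\lambda+\mu$ regular. For all sufficiently large $n$ there is an inclusion
$$
\bigl(V(\lambda)\otimes V(\mu)\bigr)^{\otimes n}\hookrightarrow\bigl(V(\lambda')\otimes V(\mu')\bigr)^{\otimes n}.
$$
\end{cor}
\begin{proof}
Put $f=\chi_\lambda\chi_\mu$ and $g=\chi_{\lambda'}\chi_{\mu'}$. Both are characters of modules with regular top weight $\lambda+\mu$. By Theorem \ref{t:main}, there is $n_0$ such that $(g-f)f^{n_0}$ and $(g-f)g^{n_0}$ are characters of modules. For $n\geq 2n_0$, every summand of $g^n-f^n=\sum_{k=0}^{n-1}(g-f)f^kg^{n-1-k}$ is then the character of a module.
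\end{proof}

The conjecture itself is the case $n=0$ of Theorem \ref{t:main}. We do not prove that case, and our argument gives no bound on $n$. One consequence of the conjecture does not involve $n$, and we prove it in full. Let $\fa$ be the real span of $\Phi$. We view characters as functions on $\fa$ by $e^\gamma(h)=e^{\la\gamma,h\ra}$.

\begin{thm}\label{t:char}
If $(\lambda,\mu)\preceq(\lambda',\mu')$ and $\{\lambda,\mu\}\neq\{\lambda',\mu'\}$, then
$$
\chi_\lambda(h)\chi_\mu(h)<\chi_{\lambda'}(h)\chi_{\mu'}(h)\qquad\text{for all }h\in\fa.
$$
\end{thm}

At $h=0$ this is the inequality of dimensions from \cite{CFS}. For $\mathrm{SU}(n)$, Fritz \cite{Fr} deduces inclusions of large tensor powers from a strict inequality of characters, provided one weight polytope lies in the interior of the other. The two sides of \eqref{eq:conj} have the same weight polytope, so a criterion of this kind does not apply, and we have to study the cancellation along its faces.

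\subsection{Outline of the proof of Theorem \ref{t:main}}

\subsubsection{Concordant vectors}\label{sss:conc}
Call $\eta,\zeta\in\fa$ \emph{concordant} if $\la\alpha,\eta\ra\la\alpha,\zeta\ra\geq0$ for all $\alpha\in\Phi$. In that case every closed Weyl chamber containing $\eta+\zeta$ contains $\eta$ and $\zeta$. Conversely, two vectors in one closed chamber are concordant.

Condition \eqref{eq:order} says that the sums agree and that each $\la\alpha,\lambda'\ra$ lies between $\la\alpha,\lambda\ra$ and $\la\alpha,\mu\ra$. Hence it is equivalent to
\begin{equation}\label{eq:par}
\lambda'=\mu+\eta,\qquad\mu'=\mu+\zeta,\qquad\lambda=\mu+\eta+\zeta,\qquad\eta,\zeta\text{ concordant}.
\end{equation}
The two unordered pairs coincide exactly when $\eta=0$ or $\zeta=0$. We study the virtual character
$$
D=\chi_{\lambda'}\chi_{\mu'}-\chi_\lambda\chi_\mu .
$$

\subsubsection{The steps}
\begin{itemize}
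\item Step 1: Show that $D\geq0$ on $\fa$. A normalized Weyl numerator is the probability that a Brownian motion with drift stays in the chamber \cite{BBO}. We compare four such probabilities by Borell's stochastic control method \cite{Bo}. Nonlinear couplings were used in this method by Cordero-Erausquin and Maurey \cite{CM}. Our coupling comes from the nearest point projection onto the convex hull of the Weyl orbit of $\eta$.

\item Step 2: Show that $D>0$ on $\fa$, by the strong maximum principle.

\item Step 3: Show that the leading parts of $D$ along each face of the weight polytope are positive. We expand logarithms of Weyl numerators over connected subdiagrams, as Venkatesh and Viswanath do in \cite{VV}, and apply Step 2 to Levi subalgebras.

\item Step 4: Show that $D$ times a large power of the character of $U$ is the character of a module. This uses Handelman's method of extreme states \cite{Ha1,Ha2} and the wonderful compactification.
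\end{itemize}

\subsection{Further directions}
Besides the conjecture itself, two questions are left open. One is to bound $n$ in Theorem \ref{t:main}. The other is to remove the regularity assumption from Corollary \ref{c:powers}.

\subsection{Notations}
We fix an inner product $\la\ ,\ \ra$ on $\fa$ that is invariant under the Weyl group $W$. The open dominant chamber is $\fa_+$, and $\rho$ is half the sum of the positive roots. The simple roots are $\alpha_i$, $i\in I$, and we identify $I$ with the vertex set of the Dynkin diagram, which is a tree. For $x\in\fa$ we put $x_i=\la x,\alpha_i^\vee\ra$ and $\supp x=\{i\in I\mid x_i\neq0\}$. We write $\gamma\leq\gamma'$ if $\gamma'-\gamma\in\sum_i\bZ_{\geq0}\alpha_i$. The \emph{weights} of a finite sum $\sum c_\gamma e^\gamma$ are the $\gamma$ with $c_\gamma\neq0$.

\section{The character inequality}
In this section we prove Theorem \ref{t:char}. It is convenient to let the highest weights vary continuously.

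\subsection{Recollection on Weyl numerators and Brownian motion}

\subsubsection{}
Let $K$ be the compact simply connected group attached to $\fg$, and regard $\fa$ as a subspace of $\sqrt{-1}\,\mathrm{Lie}(K)$. Put $\pi(x)=\prod_{\alpha\in\Phi^+}\la\alpha,x\ra$ and
\begin{equation}\label{eq:psi}
\psi_h(x)=\pi(x)\int_Ke^{\la\mathrm{Ad}(k)x,h\ra}\,dk,\qquad x,h\in\fa.
\end{equation}
This function is smooth in $(x,h)$, $W$-invariant in $h$, and positive for $x\in\fa_+$. Harish-Chandra's formula \cite{HC} states that
\begin{equation}\label{eq:HC}
\pi(h)\psi_h(x)=c\sum_{w\in W}\sgn(w)e^{\la x,wh\ra}
\end{equation}
for a constant $c>0$. It follows, first for regular $h$ and then for all $h$ by continuity, that
\begin{equation}\label{eq:eigen}
\Delta_x\psi_h=|h|^2\psi_h,\qquad\chi_\lambda(h)=\psi_h(\lambda+\rho)/\psi_h(\rho).
\end{equation}

\subsubsection{}
Let $B$ be a standard Brownian motion in $\fa$ starting at $0$. For $x,h\in\fa_+$ we have (see \cite{BBO})
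\begin{equation}\label{eq:survival}
q_h(x):=\sum_{w\in W}\sgn(w)e^{\la x,wh-h\ra}=\mathbb{P}\bigl(x+B_t+th\in\overline{\fa}_+\text{ for all }t\geq0\bigr).
\end{equation}
Indeed, $q_h$ is bounded on $\overline{\fa}_+$, vanishes on the walls, and is killed by $\frac12\Delta+\partial_h$. Also $q_h(x+B_t+th)\to1$ almost surely. By optional stopping, $q_h(x)$ is the probability of staying in the open chamber. The probability in \eqref{eq:survival} therefore lies between $q_h(x)$ and $q_h(x+\epsilon h)$ for every $\epsilon>0$.

\subsubsection{}
Fix $T>0$. A \emph{control} is an $\fa$-valued process $v$ on $[0,T]$, progressively measurable for the augmented filtration of $B$, with $\bE\int_0^T|v_t|^2dt<\infty$. The formula of Bou\'e and Dupuis \cite{BD} states that
\begin{equation}\label{eq:BD}
-\log\bE\,e^{-f(B)}=\inf_v\ \bE\Bigl[f\Bigl(B+\int_0^\bullet v_s\,ds\Bigr)+\frac12\int_0^T|v_t|^2dt\Bigr]
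\end{equation}
for every bounded Borel function $f$ on $C([0,T],\fa)$.

The formula also holds if $f$ is nonnegative and Lipschitz for the supremum norm. Applying it to $\min(f,n)$ and letting $n\to\infty$ gives the inequality $\leq$. For the converse, choose a control $v^n$ that is within $1/n$ of the infimum for $\min(f,n)$. The numbers $\bE\int|v^n_t|^2dt$ are bounded, so the variables $f_n=f(B+\int v^n)$ are bounded in $L^2$. Hence $\bE[f_n-\min(f_n,n)]\leq\bE f_n^2/n\to0$, which gives $\geq$.

\subsection{A coupling}
Fix $\eta\in\fa$, and let $p$ be the nearest point projection of $\fa$ onto the convex hull $\Pi$ of $W\eta$. The point $p(\delta)\in\Pi$ is characterized by
\begin{equation}\label{eq:proj}
\la\delta-p(\delta),z-p(\delta)\ra\leq0\qquad\text{for all }z\in\Pi.
\end{equation}

\begin{lem}\label{l:proj}
The projection $p$ has the following properties.
\begin{enumerate}
\item[(i)] For every $\delta$, the vectors $p(\delta)$ and $\delta-p(\delta)$ are concordant.
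\item[(ii)] If $\zeta$ is concordant with $\eta$, then $p(\eta+\zeta)=\eta$.
\item[(iii)] $|p(\delta)-p(\delta')|^2\leq\la p(\delta)-p(\delta'),\delta-\delta'\ra$ for all $\delta,\delta'$.
\end{enumerate}
\end{lem}
\begin{proof}
For (i), take $z=s_\alpha p(\delta)$ in \eqref{eq:proj}. In (ii), $\eta$ and $\zeta$ lie in one closed chamber, so $\la\zeta,w\eta-\eta\ra\leq0$ for all $w\in W$, and \eqref{eq:proj} applies. For (iii), add the instances of \eqref{eq:proj} for $(\delta,z=p(\delta'))$ and $(\delta',z=p(\delta))$.
\end{proof}

Note that if $\eta,\zeta$ are concordant and $x,x+\eta+\zeta\in\fa_+$, then $x+s\eta+t\zeta\in\fa_+$ for all $s,t\in[0,1]$.

\begin{prop}\label{p:weak}
Let $\eta,\zeta$ be concordant and let $x,x+\eta+\zeta\in\fa_+$. For every $h\in\fa$,
$$
\psi_h(x)\psi_h(x+\eta+\zeta)\leq\psi_h(x+\eta)\psi_h(x+\zeta).
$$
\end{prop}
\begin{proof}
By continuity and $W$-invariance we may assume $h\in\fa_+$. By \eqref{eq:HC} it suffices to prove the inequality for $q_h$. For a path $X$ put
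$$
\mathcal{V}(X)=T\int_0^T\sum_{\alpha\in\Phi^+}\max\{0,-\la\alpha,X_t\ra\}\,dt,
$$
and let $F_T(z)=-\log\bE\exp\bigl(-\mathcal{V}((z+B_t+th)_t)\bigr)$. By \eqref{eq:survival} and dominated convergence, $F_T\to-\log q_h$ on $\fa_+$ as $T\to\infty$. So it is enough to show that
\begin{equation}\label{eq:FT}
F_T(x+\eta)+F_T(x+\zeta)\leq F_T(x)+F_T(x+\eta+\zeta).
\end{equation}

Take two controls $v,v'$, and consider the controlled paths
$$
X_t=x+B_t+th+\int_0^tv_s\,ds,\qquad Y_t=x+\eta+\zeta+B_t+th+\int_0^tv'_s\,ds.
$$
The difference $Y_t-X_t$ is absolutely continuous, and $p$ is $1$-Lipschitz by Lemma \ref{l:proj}(iii). So $\eta_t:=p(Y_t-X_t)$ is adapted and absolutely continuous. Its left derivative $\dot\eta_t$, taken to be $0$ where it does not exist, is a control. Lemma \ref{l:proj}(ii),(iii) give
$$
\eta_0=\eta,\qquad|\dot\eta_t|^2\leq\la\dot\eta_t,v'_t-v_t\ra\quad\text{for almost all }t.
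$$
Put $X'_t=X_t+\eta_t$ and $Y'_t=Y_t-\eta_t$. These are the controlled paths starting at $x+\eta$ and $x+\zeta$, with controls $v+\dot\eta$ and $v'-\dot\eta$. Almost everywhere,
$$
|v+\dot\eta|^2+|v'-\dot\eta|^2=|v|^2+|v'|^2+2|\dot\eta|^2-2\la\dot\eta,v'-v\ra\leq|v|^2+|v'|^2.
$$
By Lemma \ref{l:proj}(i), the numbers $\la\alpha,X'_t\ra$ and $\la\alpha,Y'_t\ra$ lie between $\la\alpha,X_t\ra$ and $\la\alpha,Y_t\ra$, and they have the same sum. Since $r\mapsto\max\{0,-r\}$ is convex, $\mathcal{V}(X')+\mathcal{V}(Y')\leq\mathcal{V}(X)+\mathcal{V}(Y)$.

By \eqref{eq:BD}, the left side of \eqref{eq:FT} is therefore at most
$$
\bE\Bigl[\mathcal{V}(X)+\frac12\int_0^T|v_t|^2dt\Bigr]+\bE\Bigl[\mathcal{V}(Y)+\frac12\int_0^T|v'_t|^2dt\Bigr].
$$
Taking the infimum over $v$ and $v'$ gives \eqref{eq:FT}.
\end{proof}

\subsection{Strictness}
Call a symmetric operator $H$ on $\fa$ \emph{$\Phi$-positive} if $\la H\eta,\zeta\ra\geq0$ for all concordant $\eta,\zeta$.

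\begin{lem}\label{l:square}
Given concordant $\eta,\zeta$, there is a constant $M>0$ such that every $\Phi$-positive $H$ satisfies
$$
\la H\eta,H\zeta\ra\leq M\|H\|\la H\eta,\zeta\ra .
$$
\end{lem}
\begin{proof}
Take $\epsilon>0$ small, and choose a closed chamber containing $\eta+\zeta-\epsilon H\eta$. It contains $\eta+\zeta$, hence $\eta$ and $\zeta$. Let $\beta_j$ be its simple roots. If $\beta_j$ is orthogonal to both $\eta$ and $\zeta$, then $\la\beta_j,H\eta\ra\leq0$ by the choice of the chamber.

Write $H\eta=\sum c_j\beta_j$ and $H\zeta=\sum d_j\beta_j$. The basis dual to $(\beta_j)$ lies in the chamber, so $c_j,d_j\geq0$ by $\Phi$-positivity. Distinct simple roots have nonpositive inner product, so $\la\beta_j,H\eta\ra\leq c_j|\beta_j|^2$. Thus
$$
\la H\eta,H\zeta\ra=\sum_jd_j\la\beta_j,H\eta\ra\leq\sum_{j:\ \la\beta_j,\eta+\zeta\ra>0}c_jd_j|\beta_j|^2.
$$
On the other hand, $\la H\eta,\zeta\ra=\sum c_j\la\beta_j,\zeta\ra=\sum d_j\la\beta_j,\eta\ra$, and all terms of these two sums are nonnegative. So if $\la\beta_j,\eta+\zeta\ra>0$, one of $c_j,d_j$ is at most a constant times $\la H\eta,\zeta\ra$. The other is at most a constant times $\|H\|$. There are finitely many chambers, so the constants can be chosen independently of $H$.
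\end{proof}

\begin{proof}[Proof of Theorem \ref{t:char}]
Write the weights as in \eqref{eq:par}, with $\eta,\zeta\neq0$. Let $F=-\log\psi_h$ on $\fa_+$, let $H(x)$ be its Hessian, and put $\kappa=\partial_\eta\partial_\zeta F=\la H\eta,\zeta\ra$. Proposition \ref{p:weak}, applied to small concordant vectors, shows that each $H(x)$ is $\Phi$-positive. In particular $\kappa\geq0$.

By \eqref{eq:eigen}, $\Delta F-|\nabla F|^2=-|h|^2$. Applying $\partial_\eta\partial_\zeta$ and Lemma \ref{l:square}, we get
$$
\Delta\kappa-2\la\nabla F,\nabla\kappa\ra=2\la H\eta,H\zeta\ra\leq2M\|H\|\,\kappa .
$$
The coefficients are locally bounded. By the strong maximum principle \cite[Theorem 3.5]{GT}, either $\kappa>0$ on $\fa_+$ or $\kappa$ vanishes identically. By \eqref{eq:psi},
$$
\kappa(x)=\sum_{\alpha\in\Phi^+}\frac{\la\alpha,\eta\ra\la\alpha,\zeta\ra}{\la\alpha,x\ra^2}+O(1)\qquad\text{as }x\to0.
$$
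All numerators are nonnegative. At least one is positive, because the highest root of a chamber containing $\eta$ and $\zeta$ pairs positively with both. Hence $\kappa>0$, and
$$
\log\frac{\chi_{\lambda'}(h)\chi_{\mu'}(h)}{\chi_\lambda(h)\chi_\mu(h)}=\int_0^1\!\!\int_0^1\kappa(\mu+\rho+s\eta+t\zeta)\,ds\,dt>0.
$$
\end{proof}

\section{A positivity property}\label{s:pos}
We keep the notation \eqref{eq:par}, assume $\eta,\zeta\neq0$, and put $\sigma=\lambda+\mu$.

\subsection{Leading parts along a face}
Let $J\subset I$. For a weight $\gamma=\sigma-\sum_ib_i\alpha_i\leq\sigma$, put
$$
\deg_J\gamma=(b_i)_{i\notin J}\in\bZ_{\geq0}^{I\setminus J}.
$$
We order these vectors coordinatewise. Write $D=\sum_\gamma D_\gamma e^\gamma$ and $D_{J,m}=\sum_{\deg_J\gamma=m}D_\gamma e^\gamma$. The goal of this section is the following statement, whose case $J=I$ is Theorem \ref{t:char}.

\begin{prop}\label{p:strata}
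If $m$ is a minimal element of $\{\deg_J\gamma\mid D_\gamma\neq0\}$, then $D_{J,m}(h)>0$ for all $h\in\fa$.
\end{prop}

\subsection{Restriction to subdiagrams}\label{ss:sub}
Put $y_i=e^{-\alpha_i}$. Let $L\subset I$, and let $x\in\fa$ be such that $x_i$ is a positive integer for $i\in L$. Define
$$
N^L_x=\sum_{w\in W_L}\sgn(w)e^{wx-x},\qquad Z^L_x=N^L_x/N^L_\rho,
$$
where $W_L$ is generated by the $s_i$ with $i\in L$. These are polynomials in $(y_i)_{i\in L}$ that depend only on $(x_i)_{i\in L}$. By the Weyl character formula, $Z^L_x$ is an irreducible character of the Levi subalgebra of type $L$, divided by its highest term. So it has nonnegative coefficients and constant term $1$. It is the product of the $Z^C_x$ over the connected components $C$ of $L$. If $Z^I_x$ is defined, then $Z^L_x$ is obtained from it by setting $y_i=0$ for $i\notin L$.

For $s,t\in\{0,1\}$ put $x(s,t)=\mu+\rho+s\eta+t\zeta$, and define
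$$
\Lambda^L=-\sum_{s,t\in\{0,1\}}(-1)^{s+t}\log Z^L_{x(s,t)},\qquad\Lambda=\Lambda^I.
$$
Then
\begin{equation}\label{eq:DLambda}
e^{-\sigma}D=Z^I_{\lambda+\rho}Z^I_{\mu+\rho}\,(e^\Lambda-1).
\end{equation}
The function $\Lambda^L$ is the sum of the $\Lambda^C$ over the components $C$ of $L$. If $C$ misses $\supp\eta$ or $\supp\zeta$, then $\Lambda^C=0$. Otherwise $\Lambda^C>0$ at all positive values of the $y_i$, by Theorem \ref{t:char} for the irreducible root system $\Phi_C$.

From now on we fix $J$ and positive real values of the $y_j$, $j\in J$. We expand everything as a power series in the $y_i$, $i\notin J$. Call $S\subset I\setminus J$ \emph{linking} if some component of $J\cup S$ meets both $\supp\eta$ and $\supp\zeta$. Put
$$
m_i=\min_{s,t}x(s,t)_i\geq1,\qquad y^{m(S)}=\prod_{i\in S}y_i^{m_i}.
$$

\subsection{The logarithm of a Weyl numerator}
Let $x$ be regular, dominant and integral. Grouping the terms of $N^I_x$ by cosets $W_Jw$ shows that $\widetilde N_x:=N^I_x/N^J_\rho$ is a polynomial. As a series in the $y_i$, $i\notin J$, its constant term is $Z^J_x>0$. Since $Z^I_x=\widetilde N_x/\widetilde N_\rho$, we have
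\begin{equation}\label{eq:Lambda}
\Lambda=-\sum_{s,t}(-1)^{s+t}\log\widetilde N_{x(s,t)}.
\end{equation}

\begin{lem}\label{l:num}
In every monomial of $\widetilde N_x$, the exponent of $y_i$, $i\notin J$, is either $0$ or at least $x_i$. The sum of the terms in which all these exponents are $0$ or $x_i$ is
\begin{equation}\label{eq:indep}
\sum_T(-1)^{|T|}\,Z^J_{x-\sum_{i\in T}x_i\alpha_i}\prod_{i\in T}y_i^{x_i},
\end{equation}
where $T$ runs over the subsets of $I\setminus J$ without adjacent vertices.
\end{lem}
\begin{proof}
Apply the letters of a reduced word for $w$ to $x$, one at a time. Each letter $s_i$ subtracts a positive multiple of $\alpha_i$. At the first occurrence of $s_i$ this multiple is at least $x_i$, with equality if and only if no earlier letter is adjacent to $i$. This proves the first claim.

It also shows that the exponents in $e^{wx-x}$ of all $y_i$, $i\notin J$, are $0$ or $x_i$ exactly when $w=w'\prod_{i\in T}s_i$, with $w'\in W_J$ and $T$ as stated. Summing over $w'$ gives \eqref{eq:indep}.
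\end{proof}

\begin{lem}\label{l:div}
Every monomial of $\Lambda$ is divisible by $y^{m(S)}$ for some minimal linking set $S$.
\end{lem}
\begin{proof}
Let $S'$ be the set of $i\notin J$ such that $y_i$ occurs in the monomial. The monomial occurs in $\Lambda^{J\cup S'}$, so $S'$ is linking by \S\ref{ss:sub}. By \eqref{eq:Lambda} and Lemma \ref{l:num}, the monomial is divisible by $y^{m(S')}$. Take a minimal linking set $S\subset S'$.
\end{proof}

\begin{lem}\label{l:coef}
If $S$ is a minimal linking set, the coefficient $c_S$ of $y^{m(S)}$ in $\Lambda$ is positive.
\end{lem}
\begin{proof}
If $S=\emptyset$, then $c_S=\Lambda^J>0$ by \S\ref{ss:sub}. Assume $S\neq\emptyset$. The function $\Lambda^{J\cup S}$ is nonnegative, and by Lemma \ref{l:div} it is divisible by $y^{m(S)}$. So $c_S\geq0$, and it remains to show that $c_S\neq0$.

We first describe $S$. Choose a simple path in $J\cup S$ from a vertex of $\supp\eta$ to a vertex of $\supp\zeta$. By minimality it contains all of $S$. List the elements of $S$ along the path as $i_1,\dots,i_n$. We call the components of $J$ \emph{blocks}. Since $I$ is a tree, two elements of $S$ are adjacent to each other, or to a common block, if and only if they are consecutive. If $i_k$ and $i_{k+1}$ are not adjacent, there is a unique block $C_k$ adjacent to both. Minimality of $S$ gives:
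\begin{enumerate}
\item[(a)] no block meets both $\supp\eta$ and $\supp\zeta$;
\item[(b)] for $k>1$, neither $i_k$ nor any block adjacent to $i_k$ meets $\supp\eta$;
\item[(c)] for $k<n$, neither $i_k$ nor any block adjacent to $i_k$ meets $\supp\zeta$.
\end{enumerate}

Next we compute the relevant coefficient of $\log\widetilde N_x$. Put $z_k=y_{i_k}^{x_{i_k}}$ and $p_k=-x_{i_k}\alpha_{i_k}$. The restriction of $p_k$ to a block is dominant, and it is nonzero exactly when the block is adjacent to $i_k$. Define
$$
r_k=\prod_{C\text{ adjacent to }i_k}\frac{Z^C_{x+p_k}}{Z^C_x},\qquad
g_k=\frac{Z^{C_k}_x\,Z^{C_k}_{x+p_k+p_{k+1}}}{Z^{C_k}_{x+p_k}\,Z^{C_k}_{x+p_{k+1}}},
$$
with $g_k=0$ if $i_k$ and $i_{k+1}$ are adjacent. Then $r_k>0$, and $g_k<1$ by Theorem \ref{t:char}. The part of \eqref{eq:indep} with $T\subset S$, divided by $Z^J_x$, equals
$$
\sum_{T\subset\{1,\dots,n\}}\ \prod_{k\in T}(-r_kz_k)\prod_{k:\ k,k+1\in T}g_k.
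$$
Write $g_k=1+(g_k-1)$ and expand. The terms are indexed by collections of disjoint intervals in $\{1,\dots,n\}$. So modulo $z_1^2,\dots,z_n^2$ the sum is
$$
\exp\Bigl(\sum_{1\leq a\leq b\leq n}\ \prod_{k=a}^b(-r_kz_k)\prod_{k=a}^{b-1}(g_k-1)\Bigr).
$$
By Lemma \ref{l:num}, the coefficient of $z_1\cdots z_n$ in $-\log\widetilde N_x$ is therefore
\begin{equation}\label{eq:chain}
\prod_{k=1}^nr_k\prod_{k=1}^{n-1}(1-g_k).
\end{equation}

Now we sum over the four points $x(s,t)$. By Lemma \ref{l:num}, a point contributes to $c_S$ only if $x(s,t)_i=m_i$ for all $i\in S$. By (b) and (c), these pairs $(s,t)$ form a product $X_1\times X_2$. Here $X_1$ has one element if $i_1\in\supp\eta$ and is $\{0,1\}$ otherwise, and $X_2$ is determined in the same way by $i_n$ and $\zeta$.

Let $\cC$ be the set of blocks that are adjacent to $i_1$ and meet $\supp\eta$. By (a)--(c), on $X_1\times X_2$ the only factors of \eqref{eq:chain} that depend on $s$ are those of
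$$
R(s)=\prod_{C\in\cC}Z^C_{x+p_1}/Z^C_x,
$$
and they do not depend on $t$. Define $R'(t)$ in the same way from $i_n$ and $\zeta$. Then, for some $c>0$,
$$
c_S=c\,\Bigl(\sum_{s\in X_1}(-1)^sR(s)\Bigr)\Bigl(\sum_{t\in X_2}(-1)^tR'(t)\Bigr).
$$
By symmetry it suffices to prove that $R(0)\neq R(1)$ if $i_1\notin\supp\eta$.

In this case $\cC$ contains the block in which our path starts. Follow the path from $i_1$ onwards, up to its first vertex in $\supp\zeta$, which may be $i_1$ itself. Let $\gamma$ be the sum of the simple roots on this segment; it is a root. By (a) and (b), the segment avoids $\supp\eta$ and the blocks in $\cC$. Thus $\la\gamma,\eta\ra=0$ and $\la\gamma,\zeta\ra\neq0$. Let $\epsilon$ be the sign of $\la\gamma,\zeta\ra$.

Let $C\in\cC$, and let $\beta$ be a positive root of $\Phi_C$ with $\la\beta,p_1\ra>0$. The only vertex of the segment adjacent to $C$ is $i_1$. So $\la\beta,\gamma\ra=\la\beta,\alpha_{i_1}\ra<0$, and $\beta+\gamma$ is a root. Since $\la\beta,\zeta\ra=0$ by (a), concordance gives
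$$
0\leq\la\beta+\gamma,\eta\ra\la\beta+\gamma,\zeta\ra=\la\beta,\eta\ra\la\gamma,\zeta\ra.
$$
Hence the restrictions of $\epsilon\eta$ and $p_1$ to $C$ are concordant for $\Phi_C$, and both are nonzero. By Theorem \ref{t:char}, every factor of $R(1)$ is strictly smaller than the corresponding factor of $R(0)$ if $\epsilon=1$, and strictly larger if $\epsilon=-1$. So $R(0)\neq R(1)$.
\end{proof}

\subsection{Proof of Proposition \ref{p:strata}}
As $S$ runs over the minimal linking sets, none of the monomials $y^{m(S)}$ divides another. The series $Z^I_{\lambda+\rho}Z^I_{\mu+\rho}$ has positive constant term. By \eqref{eq:DLambda} and Lemmas \ref{l:div} and \ref{l:coef}, every monomial of $e^{-\sigma}D$ is divisible by some $y^{m(S)}$, and each $y^{m(S)}$ has a positive coefficient. This holds for all positive values of the $y_j$, $j\in J$. So the minimal degrees in the proposition are the exponents of the $y^{m(S)}$, and the corresponding parts of $D$ are positive on $\fa$. \qed

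\section{Proof of Theorem \ref{t:main}}
If $\eta=0$ or $\zeta=0$ there is nothing to prove, so we keep the assumptions of \S\ref{s:pos}. Let $\tau$ be the top weight of $U$, let $A$ be its set of weights, and let $u=\sum_{a\in A}u_ae^a$ be its character. Since $U$ contains $V(\tau)$ and $\tau$ is regular, $\tau-\alpha_i\in A$ for all $i$. Write
$$
D=\sum_\nu d_\nu\chi_\nu,\qquad E=\sum_\nu|d_\nu|\chi_\nu,
$$
and let $\Gamma$ be the set of weights of $E$.

The set $\Gamma$ contains the weights of $D$. Every element of $\Gamma$ is $\leq$ a maximal $\nu$ with $d_\nu\neq0$, and such a $\nu$ is a weight of $D$. So for each $J$, the minimal elements of $\deg_J\Gamma$ are exactly the degrees $m$ in Proposition \ref{p:strata}.

\subsection{Weight multiplicities}
The following lemma is an instance of Handelman's criterion for eventual positivity \cite{Ha2}. We give the argument in the form that we need.

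\begin{lem}\label{l:weights}
There are $\epsilon>0$ and $n\geq0$ such that the coefficient of every $e^\gamma$ in $u^n(D-\epsilon E)$ is nonnegative.
\end{lem}
\begin{proof}
Let $\cM$ be the real vector space, and $\cM_+$ the convex cone, spanned by the functions
$$
e^{\gamma+a_1+\dots+a_k}/u^k,\qquad\gamma\in\Gamma,\quad k\geq0,\quad a_1,\dots,a_k\in A.
$$
It suffices to show that $D-\epsilon E\in\cM_+$ for some $\epsilon>0$. Multiplication by $u_ae^a/u$ is an operator $T_a$ preserving $\cM_+$, and $\sum_aT_a=1$. It follows that $E$ is an order unit: for each $f\in\cM$ we have $cE\pm f\in\cM_+$ for large $c$.

A \emph{state} is a linear form $\phi$ on $\cM$ with $\phi(\cM_+)\subset\bR_{\geq0}$ and $\phi(E)=1$. The states form a convex set that is compact for pointwise convergence. We claim that $\phi(D)>0$ for every extreme state $\phi$. The minimum of $\phi(D)$ over all states is attained at an extreme state. So the claim gives $\epsilon>0$ with $\phi(D-\epsilon E)>0$ for all states, and then $D-\epsilon E\in\cM_+$ by the Hahn--Banach theorem.

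Let $\phi$ be extreme. In $\phi=\sum_a\phi\circ T_a$ each summand is nonnegative on $\cM_+$, and hence is a multiple of $\phi$. So there are $t_a\geq0$, not all zero, such that
\begin{equation}\label{eq:state}
\phi\bigl(e^{\gamma+a_1+\dots+a_k}/u^k\bigr)=\phi(e^\gamma)\,t_{a_1}\cdots t_{a_k}.
\end{equation}
Some $\phi(e^\gamma)$ is positive, so $t_{a_1}\cdots t_{a_k}$ depends only on $k$ and $a_1+\dots+a_k$. Thus $(t_a)$ is a nonnegative point of the projective toric variety of $A$. The torus orbits of this variety correspond to the faces of the convex hull of $A$ \cite[Chapter 5]{GKZ}. Hence there are a face, a constant $c>0$ and $h\in\fa$ such that $t_a=ce^{\la a,h\ra}$ on that face and $t_a=0$ off it. The data $\cM_+$, $D$ and $E$ are $W$-invariant, so we may assume that the face maximizes a dominant vector $\xi$. Put $J=\{i\mid\la\alpha_i,\xi\ra=0\}$. Then
$$
t_\tau>0,\qquad t_{\tau-\alpha_j}=t_\tau e^{-\la\alpha_j,h\ra}\quad(j\in J),\qquad t_{\tau-\alpha_i}=0\quad(i\notin J).
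$$

Let $\gamma,\gamma'\in\Gamma$ with $\deg_J\gamma\leq\deg_J\gamma'$. Write $\gamma-\gamma'=\sum_i(b_i-b'_i)\alpha_i$ with $b_i,b'_i\in\bZ_{\geq0}$ and $b'_i=0$ for $i\notin J$. Then
$$
\gamma+\sum_ib_i(\tau-\alpha_i)+\sum_ib'_i\tau=\gamma'+\sum_ib'_i(\tau-\alpha_i)+\sum_ib_i\tau.
$$
Apply \eqref{eq:state} to both sides. If $\deg_J\gamma\neq\deg_J\gamma'$, we get $\phi(e^{\gamma'})=0$. If the degrees are equal, we get $\phi(e^\gamma)e^{-\la\gamma,h\ra}=\phi(e^{\gamma'})e^{-\la\gamma',h\ra}$. Therefore
$$
\phi(D)=\sum_mc_mD_{J,m}(h),
$$
where $m$ runs over the minimal elements of $\deg_J\Gamma$, and the $c_m$ are nonnegative and not all zero. Proposition \ref{p:strata} gives $\phi(D)>0$.
\end{proof}

\subsection{Constituents of large powers}

\begin{lem}\label{l:wonderful}
Fix $N\geq1$. For all large $k$, the module $V(N\tau)\otimes V(\tau)^{\otimes k}$ contains $V(\nu)$ for every dominant $\nu\leq(N+k)\tau$.
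\end{lem}
\begin{proof}
Let $M(\nu)$ be the space of matrix coefficients of $V(\nu)$. We use the following facts about the wonderful compactification $X$ of the adjoint group \cite{DCP}. Each dominant $\theta$ defines a line bundle $\cL_\theta$ on $X$, additively in $\theta$, and
$$
H^0(X,\cL_\theta)=\bigoplus_{\nu\leq\theta,\ \nu\text{ dominant}}M(\nu),
$$
compatibly with products. The subspace $M(\theta)$ generates $\cL_\theta$, and for regular $\theta$ it embeds $X$ in a projective space.

Embed $X$ by $M(\tau)$. By Serre vanishing on the ambient projective space, the map
$$
M(N\tau)\otimes\mathrm{Sym}^kM(\tau)\to H^0(X,\cL_{(N+k)\tau})
$$
is onto for large $k$. Its image consists of matrix coefficients of $V(N\tau)\otimes V(\tau)^{\otimes k}$, which proves the lemma.
\end{proof}

\subsection{From weights to irreducible constituents}
For a function $f$ on $\fa$, write $f\succcurlyeq0$ if $u^kf$ is a nonnegative real combination of irreducible characters for some $k$, and hence for all large $k$. Such functions are closed under sums and products. Write $f\succcurlyeq g$ if $f-g\succcurlyeq0$. Theorem \ref{t:main} asserts that $D\succcurlyeq0$.

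Take $\epsilon$ and $n$ from Lemma \ref{l:weights}, and write $u^n(D-\epsilon E)=\sum_\gamma f_\gamma e^\gamma$. This sum is $W$-invariant and $f_\gamma\geq0$. As $\tau$ is regular, we can choose $N\geq1$ such that $N\tau+\gamma$ is dominant whenever $f_\gamma\neq0$. The Weyl character formula gives
$$
\chi_{N\tau}\,u^n(D-\epsilon E)=\sum_\gamma f_\gamma\chi_{N\tau+\gamma}.
$$
Put $g=\chi_{N\tau}/u^N$. The last identity shows that $gD\succcurlyeq\epsilon gE$. We have $1\succcurlyeq g$ because $U^{\otimes N}$ contains $V(N\tau)$. All highest weights of $U^{\otimes(N+k)}$ are $\leq(N+k)\tau$, so Lemma \ref{l:wonderful} gives $g\succcurlyeq\delta$ for some $0<\delta<1$. With $r=1-g$ we obtain
$$
1-\delta\succcurlyeq r\succcurlyeq0,\qquad gD\succcurlyeq\epsilon\delta E\succcurlyeq0,\qquad D\succcurlyeq-E.
$$
Consequently, for every $k\geq1$,
$$
D=(1+r+\dots+r^{k-1})\,gD+r^kD\ \succcurlyeq\ \epsilon\delta E-r^kE\ \succcurlyeq\ \bigl(\epsilon\delta-(1-\delta)^k\bigr)E.
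$$
For large $k$ the coefficient on the right is positive. Hence $D\succcurlyeq0$, and Theorem \ref{t:main} is proved. \qed

\end{document}
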